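\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\bx{\mathbf{x}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\newcommand\rk{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Growth of bounded flats]{The growth rate of bounded flats in pairwise balanced designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson and Dukes showed that, given $K$ and $d$, every large admissible $v$ is the order of a PBD$(v,K)$ whose $d$-point-generated flats are bounded independently of $v$. We determine the exponential growth rate of the least such bound $f(d,K)$. If $k=\min K\ge 3$ and $q$ is the least prime power with $q \ge k$, then $f(d,K)=q^{d+o(d)}$. An upper bound $O(q^d)$ is achieved for all $d$ at once by a single design of each order. For Steiner triple systems the rate is therefore $3$, although the binary projective spaces have rate $2$.
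\end{abstract}

\maketitle
\hrule

\section{Introduction}

Let $K \subseteq \Z_{\ge 2}$ be nonempty. A \emph{pairwise balanced design} PBD$(v,K)$ consists of a set $X$ of $v$ \emph{points} and a family of subsets of $X$, called \emph{blocks}, such that all block sizes lie in $K$ and any two points lie in a unique block. Put $\alpha(K):=\gcd\{k-1:k\in K\}$ and $\beta(K):=\gcd\{k(k-1):k \in K\}$. Counting pairs shows that $v$ must be \emph{admissible}, meaning that
\[
\alpha(K) \mid v-1 \quad\text{and}\quad \beta(K) \mid v(v-1).
\]
For large $v$ there is no other obstruction.

\begin{thm}[Wilson, \cite{Wilson}]
\label{THM:Wilson}
Every sufficiently large admissible $v$ is the order of a PBD$(v,K)$.
\end{thm}

A \emph{flat} is a set of points which contains the block through any two of its members. We write $\gen{S}$ for the smallest flat containing $S$, and say that $S$ \emph{generates} it. A design has \emph{dimension} at least $d$ if no $d$ points generate all of $X$.

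The affine and projective spaces AG$_e(q)$ and PG$_e(q)$ have very small flats. In either one, $d$ points generate fewer than $q^d$ points, however large $e$ is. Their orders are sparse, though, and it is natural to ask how closely designs of arbitrary order can imitate them. Teirlinck \cite{Teirlinck} studied Steiner triple systems of dimension at least three, and other small block sizes are treated in \cite{dVD,DN}. Dukes and Ling \cite{DL} obtained any prescribed minimum dimension for all large admissible orders. Benson and Dukes then proved the following.

\begin{thm}[\cite{BD}]
\label{THM:BD}
Given $K$ and $d$, there is a constant $f$ such that every sufficiently large admissible $v$ is the order of a PBD$(v,K)$ in which any $d$ points generate at most $f$ points.
\end{thm}

Let $f(d,K)$ denote the least such constant. If $2 \in K$ then $f(d,K)=d$, so we assume that $k:=\min K \ge 3$. Adding a generator multiplies the size of a flat by at least $k-1$, whence $f(d,K) \ge (k-1)^{d-1}$. The upper bound in \cite{BD} is also exponential in $d$. Its base is a prime power congruent to $1$ modulo a large multiple of $\beta(K)$, and is at least $7$ for triple systems. A separate construction in \cite{BD} has base $4$ for $K=\{3,4,5\}$. We know of no later improvement. Our main result identifies the correct base for every $K$.

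\begin{thm}
\label{THM:Main}
Suppose $k=\min K \ge 3$, and let $q$ be the least prime power with $q \ge k$. Then
\[
\lim_{d \to \infty} f(d,K)^{1/d} = q.
\]
\end{thm}

The letters $k$ and $q$ keep these meanings throughout. Each half of Theorem~\ref{THM:Main} holds in a stronger form. The upper bound, proved in Sections~\ref{SEC:GDD} and~\ref{SEC:Upper}, uses one design for all $d$.

\begin{thm}
\label{THM:Upper}
There is a constant $C=C(K)$ such that every sufficiently large admissible $v$ is the order of a PBD$(v,K)$ in which, for every $d$, any $d$ points generate at most $Cq^d$ points.
\end{thm}

The lower bound, proved in Section~\ref{SEC:Lower}, allows all block sizes from $k$ upward.

\begin{thm}
\label{THM:Lower}
Let $1<\theta<q$. For every sufficiently large $d$ there is a positive integer $Q$ with the following property. If $v \equiv 1 \pmod Q$ is sufficiently large, then every PBD$(v,\Z_{\ge k})$ has $d$ points which generate more than $\theta^d$ points. When $k-1$ is not a prime power, one may take $Q=1$.
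\end{thm}

Every $v \equiv 1 \pmod{Q\beta(K)}$ is admissible, so these two results imply Theorem~\ref{THM:Main}. When $k-1$ is a prime power, some restriction on $v$ is necessary, because PG$_e(k-1)$ has block size $k$ and rate $k-1$.

Our main external tool for the lower bound is a theorem of Geelen and Kabell \cite{GK} on dense matroids. The closest related work is that of Geelen and Kroeker \cite{GKr}, Geelen, Kroeker and Nelson \cite{GKN}, and Ge \cite{Ge}. It shows that a simple matroid of high rank with no long line minor has a large flat which is free, affine or projective. This does not give Theorem~\ref{THM:Lower}, for two reasons. The flats of a PBD need not form a matroid, and the geometry PG$_e(k-1)$ is among the outcomes that we must get past.

\section{Group divisible designs}
\label{SEC:GDD}

Here we collect the tools for Theorem~\ref{THM:Upper}. A \emph{group divisible design} GDD$(T,K)$ has its points partitioned into \emph{groups}, whose sizes form the list $T$, called the \emph{type}. Its blocks have sizes in $K$ and meet each group at most once, and two points from different groups lie in exactly one block. If instead they lie in exactly $\lambda$ blocks, with repeated blocks allowed, we say the GDD has \emph{index} $\lambda$. We write $g^u$ for $u$ groups of size $g$, and $k$ in place of $\{k\}$. Two existence results are needed.

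\begin{thm}[\cite{CES}]
\label{THM:TD}
Given $u \ge 2$, there exists a GDD$(n^u,u)$ for all sufficiently large $n$.
\end{thm}

\begin{thm}[\cite{Draganova,Liu}]
\label{THM:Wide}
Given $g$ and $K$, there exists a GDD$(g^u,K)$ for all sufficiently large $u$ such that $\alpha(K) \mid g(u-1)$ and $\beta(K) \mid g^2u(u-1)$.
\end{thm}

We also use two standard constructions; see \cite{BD,Uses}.

\begin{cons}[Wilson's fundamental construction]
\label{CON:WFC}
Give each point of a GDD a nonnegative integer weight. Suppose that, for each block, there is a GDD with block sizes in $K$ whose type is the list of weights on that block. Replace each point by as many points as its weight, and each block by the corresponding GDD. The result is a GDD with block sizes in $K$, whose group sizes are the total weights of the original groups.
\end{cons}

\begin{cons}[Filling groups]
\label{CON:Fill}
Suppose a GDD$(T,K)$ has $v$ points and that, for each $g$ in $T$, some PBD$(g+h,K)$ has a flat of size $h$. Adjoin a set $H$ of $h$ new points. On the union of $H$ with each group place such a PBD, with its flat on $H$, and keep the blocks inside $H$ from only one of them. The result is a PBD$(v+h,K)$.
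\end{cons}

The next lemma removes the index of a GDD by inflation. The method goes back to Wilson \cite{Uses} and was developed by Blanchard \cite{Blanchard}. We include a proof, since our groups have unequal sizes.

\begin{lemma}
\label{LEM:Spread}
If there is a GDD$([g_1,\dots,g_u],k)$ of some index $\lambda \ge 1$, then there is a GDD$([tg_1,\dots,tg_u],k)$ of index one for some positive integer $t$.
\end{lemma}

\begin{proof}
It suffices to divide the index by a prime factor $\ell$ of $\lambda$ while multiplying all group sizes by a common integer. Number the points $1,\dots,n$. Take a finite field $\F$ of characteristic $\ell$ with more than $n(\ell^n+1)$ elements, and a nonzero linear map $\varphi:\F \to \F_\ell$. Choose distinct $\gamma_1,\dots,\gamma_n \in \F$ in turn so that, for each $j$, the elements $1/(\gamma_j-\gamma_i)$, $i<j$, are linearly independent over $\F_\ell$. This is possible because each of the fewer than $\ell^n$ nontrivial relations excludes fewer than $n$ values of $\gamma_j$. For fixed $j$, the functionals $\varphi_{ij}(z):=\varphi(z/(\gamma_j-\gamma_i))$, $i<j$, are then linearly independent.

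For each pair $i<j$ from different groups, assign values $c_{B,ij} \in \F_\ell$ to the blocks $B$ through this pair, using each value $\lambda/\ell$ times. By independence, for each $B$ we can choose $z_i \in \F$, $i \in B$, in increasing order of $i$, so that $\varphi_{ij}(z_j-z_i)=c_{B,ij}$ for all $i<j$ in $B$. Replace point $i$ by $\{i\} \times \F$, and replace $B$ by the blocks
\[
\{(i,z_i+\gamma_i h+x): i \in B\}, \qquad h \in \ker \varphi,\ x \in \F.
\]
For $i<j$ in $B$, the points $(i,y)$ and $(j,y')$ lie in exactly one of these blocks if $\varphi_{ij}(y'-y)=c_{B,ij}$, and in none otherwise. So the new index is $\lambda/\ell$.
\end{proof}

\section{Proof of the upper bound}
\label{SEC:Upper}

As in \cite{BD,DL}, we weight a classical geometry and then fill groups. The difficulty is that a line of PG$_e(q)$ may have only $k+1$ points, which leaves little freedom in the weights. We therefore make the weights constant between consecutive members of a flag. At most one point on each line then has an unusual weight, and the weights along the flag serve as base-$q$ digits for $v$.

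We begin with the ingredients.

\begin{lemma}
\label{ING:one}
There is a positive integer $w_0$ such that, for every sufficiently large multiple $w$ of $w_0$, there exists a GDD$((wn)^q(wn')^1,k)$ whenever $n$ is sufficiently large and $|n-n'|<q$.
\end{lemma}

\begin{proof}
Put $\rho:=k-2$. Since $q \ge k$, taking all $k$-subsets as blocks gives GDDs of types $1^q$ and $1^{q+1}$, each of some index. For type $\rho^q(\rho+1)^1$, consider the $k$-sets meeting each group at most once. Take such a set $q-k+1$ times if it meets the last group, and $q-k$ times otherwise. A pair meeting the last group is covered $(q-k+1)\binom{q-1}{k-2}\rho^{k-2}$ times, and any other pair from distinct groups is covered
\[
(q-k+1)(\rho+1)\tbinom{q-2}{k-3}\rho^{k-3}+(q-k)\tbinom{q-2}{k-2}\rho^{k-2}
\]
times. Both numbers equal $(q-k+1)(q-1)\binom{q-2}{k-3}\rho^{k-3}$.

Apply Lemma~\ref{LEM:Spread} to these three designs. By Theorem~\ref{THM:TD} and Construction~\ref{CON:WFC}, the results can be inflated by any large constant weight. So, for all large multiples $w$ of a suitable $w_0$, there are GDDs of index one and block size $k$ having types
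\[
w^q, \qquad w^{q+1}, \qquad w^q(w+w/\rho)^1.
\]

Now take a GDD$(n^{q+1},q+1)$ with $n \ge \rho q$, and give weight $w$ to all points of its first $q$ groups. If $n' \le n$, give weight $w$ to $n'$ points of the last group and weight $0$ to the others. If $n'>n$, give weight $w+w/\rho$ to $\rho(n'-n)$ points of the last group and weight $w$ to the others. Construction~\ref{CON:WFC} completes the proof.
\end{proof}

\begin{lemma}
\label{ING:two}
There is a multiple $w_1$ of $\beta(K)$ with the following property. If a PBD$(h,K)$ exists, then for all sufficiently large $n$ there is a PBD$(w_1n+h,K)$ having a flat of size $h$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(K)$, $\beta=\beta(K)$ and $h=\alpha t+1$. By Theorem~\ref{THM:Wide}, there is a multiple $b$ of $\beta$ for which GDD$(\alpha^b,K)$ and GDD$(\alpha^{b+1},K)$ both exist. In a GDD$((\beta n)^{b+1},b+1)$, give weight $\alpha$ to all points of $b$ groups and to $t$ points of the last group, and weight $0$ to the rest. This yields a GDD$((\alpha\beta n)^b(\alpha t)^1,K)$. Add one point and fill the groups, using Theorem~\ref{THM:Wilson} for order $\alpha\beta n+1$. We obtain the lemma with $w_1=\alpha\beta b$.
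\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Upper}]
Fix a large common multiple $w$ of $w_0$ and $w_1$. Admissibility depends only on the residue modulo $w$. In each admissible residue class, fix an $h$ for which a PBD$(h,K)$ exists. Choose $n_0$ so that, for all $n \ge n_0$ and all these $h$, the GDDs of Lemma~\ref{ING:one} exist and so does a PBD$(wn+h,K)$ with a flat of size $h$.

Write a large admissible $v$ as $h+wM$. Put $[e]_q:=1+q+\dots+q^e$, and let $e$ be the largest integer with $n_0[e]_q \le M$. Then $n:=\lfloor M/[e]_q \rfloor$ lies between $n_0$ and $(q+1)n_0$. Expanding the remainder $M-n[e]_q<q^{e+1}$ in base $q$ gives
\[
M=\sum_{i=0}^e n_iq^i, \qquad n \le n_i<n+q.
\]
Take subspaces $\emptyset=V_{-1} \subset V_0 \subset \dots \subset V_e=\mathrm{PG}_e(q)$ with $\dim V_i=i$, and give weight $wn_i$ to each of the $q^i$ points of $V_i \setminus V_{i-1}$. A line contained in $V_i$ but not in $V_{i-1}$ meets $V_{i-1}$ in one point. Its weights therefore have type $(wn_i)^q(wn_j)^1$ for some $j<i$, and Lemma~\ref{ING:one} supplies the ingredient. Apply Construction~\ref{CON:WFC}, regarding the points of PG$_e(q)$ as groups of size one. Then apply Construction~\ref{CON:Fill} with $|H|=h$. The result is a PBD$(v,K)$.

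For any subspace, the union of $H$ with the groups over that subspace is a flat. Any $d$ points lie in such a flat coming from a subspace with fewer than $q^d$ points. Its size is at most $h+w(n+q)q^d$, and both $h$ and $n$ are bounded in terms of $K$.
\end{proof}

\section{Proof of the lower bound}
\label{SEC:Lower}

Put $r:=k-1$, so that every block has at least $r+1$ points. Some power of $2$ lies in $(r,2r]$, and hence $q \le 2r \le r^2$.

Suppose that flats grow at a rate below $q$. We first show that, over a suitable flat, typical pairs and triples generate inflated projective lines and planes of order $r$. This already forces $r$ to be a prime power. We then deal with all remaining points, in two cases depending on $r$, and find a congruence that $v$ must satisfy.

\subsection{Preliminaries}

A flat $A'$ \emph{covers} a flat $A$ if $A \subsetneq A'$ and no flat lies strictly between them. We often use the fact that a block meets a flat not containing it in at most one point. The following counts are standard.

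\begin{lemma}
\label{LEM:Cone}
Let $A$ be a nonempty flat.
\begin{itemize}
\item[(a)] If $A' \supsetneq A$ is a flat, then $|A'|>r|A|$. In particular, $A'$ covers $A$ if $|A'| \le r^2|A|$.
\item[(b)] If $U$ is disjoint from $A$, and $u' \notin \gen{A,u}$ for all distinct $u,u' \in U$, then $|\gen{A,U}| \ge (1+(r-1)|U|)\,|A|$.
\item[(c)] Suppose a flat is the disjoint union of $A$ and nonempty sets $G_0,\dots,G_n$, where $n \ge 1$ and each $A \cup G_i$ is a flat. Then $n \ge r$. If $n=r$, all $G_i$ have the same size.
\end{itemize}
\end{lemma}

\begin{proof}
The blocks joining a point $u \notin A$ to the points of $A$ are distinct. They contain more than $(r-1)|A|$ points outside $A$, which proves (a). If one of these points also arises from $u'$, then $u' \in \gen{A,u}$. This proves (b). In (c), a block joining two different sets $G_i$ misses $A$ and meets each $G_i$ at most once. So $n \ge r$, and if $n=r$ it meets each exactly once. In that case the blocks through a point of a third set give a bijection between any two of the sets.
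\end{proof}

\begin{thm}[Geelen and Kabell, \cite{GK}]
\label{THM:GK}
For all integers $\ell,q_0,j \ge 2$ there is a constant $c$ with the following property. A simple matroid of rank $N$ with at least $cq_0^N$ elements has as a minor either a line with $\ell+2$ points, or a rank-$j$ projective geometry over a field of order greater than $q_0$.
\end{thm}

Fix real numbers $\mu$ and $\nu$ with $\theta<\mu<\nu<q$. Call a constant \emph{absolute} if it depends only on $k,\mu,\nu$. The argument below uses only an absolutely bounded number of generators at a time; let $m$ be an absolute upper bound for that number.

Let $d$ be large and put $D:=\lfloor \theta^d \rfloor$. Set $Q:=D!$ if $r$ is a prime power, and $Q:=1$ otherwise. If Theorem~\ref{THM:Lower} fails for this $d$, there is a sequence of designs, with $v \to \infty$ and $v \equiv 1 \pmod Q$, in which any $d$ points generate at most $D$ points. We shall derive a contradiction.

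In each design, choose a set $S_0$ with $2 \le |S_0| \le d$ which maximizes $|\gen{S_0}|/\mu^{|S_0|}$, and put $Y:=\gen{S_0}$. Comparison with a two-point set gives $\mu^{|S_0|-2} \le |Y| \le \theta^d$. So $|S_0| \le d-m$ when $d$ is large, and by maximality
\begin{equation}
\label{EQN:Growth}
|\gen{Y,S}| \le \min\{\mu^{|S|}|Y|,\ D\} \qquad \text{whenever } |S| \le m.
\end{equation}
A \emph{base} is a flat $\gen{Y,S}$ with $|S|$ absolutely bounded.

From now on, choosing a point or a set means choosing one in each design of the sequence. We pass to subsequences freely, so bounded integers such as $|Y|$ may be assumed constant. The symbols $O$, $\Omega$, $\Theta$ and $o$ refer to $v \to \infty$. Their implied constants need not be absolute; in particular $D=O(1)$.

\subsection{Typical tuples}

Let $N$ be absolutely bounded. A set $\cT \subseteq X^N$ is \emph{thick} if $|\cT|=\Omega(v^N)$. A \emph{family} of rank $N$ over a base $A$ is a thick set $\cT$ together with a set $L$ of $O(1)$ \emph{labels}. A label is a map $u:\cT \to X$ with $u(\bx) \in \gen{A,\bx}$, and we require $L$ to include the $N$ coordinate maps. For $I \subseteq L$, write $I(\bx):=(u(\bx))_{u \in I}$.

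A family is \emph{regular} if there is a matroid on $L$, with the coordinates as a basis, such that each $u \in \cl(I)$ takes $O(1)$ values on each fibre of the map $I$. In a regular family, the value of any basis determines $\bx$ up to $O(1)$ choices. By extending a basis of $I$ to a basis of $L$, we obtain the following.
\begin{equation}
\label{EQN:Rank}
\parbox{0.82\textwidth}{If $I$ has rank $\rho$, then $I$ takes each value $O(v^{N-\rho})$ times, and takes $\Theta(v^\rho)$ values on any thick subset of $\cT$.}
\end{equation}
So the matroid is unique, and is unchanged on passing to a thick subset. This way of measuring rank is borrowed from pseudofinite dimension in model theory; see \cite{Hrushovski}. No model theory is needed here.

\begin{lemma}
\label{LEM:Exchange}
Consider a family over $A$ with $|L|$ absolutely bounded. There are a base $A' \supseteq A$ and a thick subset of $\cT$ on which the relation $u(\bx) \in \gen{A',I(\bx)}$ does not depend on $\bx$, and is the relation $u \in \cl(I)$ of a matroid having the coordinates as a basis. In particular, this subfamily is regular.
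\end{lemma}

\begin{proof}
Call the set of pairs $(I,u)$ with $u(\bx) \in \gen{A',I(\bx)}$ the \emph{pattern} of $\bx$. It can only grow when $A'$ grows. Start with $A'=A$, and pass to a thick subset on which the pattern is constant. At each stage, let $s$ be the number of points adjoined to $Y$ to generate $A'$, and let $t$ be least with
\begin{equation}
\label{EQN:t}
r^{2t}>\mu^{s+N+t}.
\end{equation}
Such a $t$ exists since $\mu<r^2$. Suppose that, along some subsequence, adjoining a set of at most $t$ points to $A'$ changes the patterns of $\Omega(v^N)$ tuples. Then adjoin it, and pass to a thick set of these tuples with constant pattern. This can happen at most $|L|2^{|L|}$ times, so $s$ and $t$ remain absolutely bounded. When the process stops, every set of at most $t$ points changes the patterns of only $o(v^N)$ tuples, uniformly in the set.

The final pattern defines a closure operator $\cl$ on $L$. If $\cl(I)=L$, then $I(\bx)$ determines $\bx$ up to $O(1)$ choices, and so $|I| \ge N$. Call $I$ a \emph{frame} if $\cl(I)=L$ and $|I|=N$. The coordinates form a frame.

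{\sc Claim.} Let $I$ be a frame, $J \subset I$ and $i \in I \setminus J$. If $u \in \cl(J \cup \{i\}) \setminus \cl(J)$, then $i \in \cl(J \cup \{u\})$.

Suppose not, and put $j:=|J|$. Consider sequences $\bx_1,\dots,\bx_t$ in $\cT$ on which $J$ takes a common value. By convexity, there are $\Omega(v^{j+t(N-j)})$ of them. Say that a sequence is \emph{spoiled at $h$} if adjoining $i(\bx_1),\dots,i(\bx_{h-1})$ to $A'$ changes the pattern of $\bx_h$. To count these sequences, first choose the $h-1$ adjoined points, and then choose $\bx_h$ in $o(v^N)$ ways. This fixes the value of $J$. Every other tuple is determined, up to $O(1)$ choices, by its remaining entries in the frame $I$. So the count is
\[
v^{h-1}\cdot o(v^N)\cdot O\bigl(v^{(h-1)(N-j-1)+(t-h)(N-j)}\bigr)=o(v^{j+t(N-j)}),
\]
and some sequence is spoiled nowhere. For it, put $A_0:=\gen{A',J(\bx_1)}$ and $A_h:=\gen{A_{h-1},i(\bx_h)}$. Then
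\[
A_{h-1} \subsetneq \gen{A_{h-1},u(\bx_h)} \subsetneq A_h \qquad (1 \le h \le t).
\]
Lemma~\ref{LEM:Cone}(a) gives $|A_t| \ge r^{2t}|Y|$, contrary to \eqref{EQN:Growth} and \eqref{EQN:t}. This proves the claim.

Now suppose $J$ lies in a frame $I$ and $u \notin \cl(J)$. Order $I$ with $J$ first, and take the shortest initial segment whose closure contains $u$. By the claim, replacing the last member of this segment by $u$ gives a frame, and it contains $J \cup \{u\}$. By induction, every closed set is $\cl(J)$ for a subset $J$ of a frame, and $J \cup \{u\}$ again lies in a frame for any $u \notin \cl(J)$. The claim therefore gives the exchange law in general. So $\cl$ is the closure of a matroid, and its bases are the frames.
\end{proof}

\rk Every family has a regular subfamily on a thick subset, even if $|L|$ is only $O(1)$. To see this, apply the lemma in turn to each set of at most $2N$ labels together with the coordinates, starting from the base $A$ each time. By \eqref{EQN:Rank}, the resulting matroids agree where they overlap. An instance of the augmentation axiom involves fewer than $2N$ labels, so their independent sets together define a matroid on $L$. Regularity need only be checked for independent $I$, and such an instance involves at most $N+1$ labels.

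\medskip
Let $q_0$ be the largest prime power less than $q$. Note that $2 \le q_0 \le r$.

\begin{lemma}
\label{LEM:Density}
If a regular family of rank $N_0 \le 3$ has $n_0$ pairwise nonparallel labels, none of them a loop, then $1+(r-1)n_0 \le q_0^{N_0}$.
\end{lemma}

\begin{proof}
Suppose not. By discarding labels, we may assume $n_0$ is absolutely bounded. In a family of rank $N$, call a set of labels \emph{spread} if each member takes each value $O(v^{N-1})$ times, and each pair of members takes each value $O(v^{N-2})$ times. Our $n_0$ labels are spread, by \eqref{EQN:Rank}.

Let $U$ and $U'$ be spread sets in families $\cT$ and $\cT'$ over the same base, of ranks $N$ and $N'$. From $\cT \times \cT'$, discard the $o(v^{N+N'})$ tuples $(\bx,\bx')$ with $u(\bx)=u'(\bx')$ for some $u \in U$ and $u' \in U'$. For each pair $(u,u')$, introduce $r-1$ labels which name distinct further points on the block through $u(\bx)$ and $u'(\bx')$. Let $U''$ consist of $U$, $U'$ and the new labels. Then
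\[
1+(r-1)|U''|=(1+(r-1)|U|)(1+(r-1)|U'|).
\]
We check that $U''$ is spread. Say that a label \emph{involves} $u$ if it is $u$ or was introduced for a pair containing $u$. Once $\bx'$ is fixed, the value of a label involving $u \in U$ determines $u(\bx)$ up to $O(1)$ choices. The same holds with the two families exchanged. This gives the required bound for single labels, and for pairs which involve two different members of $U$ or of $U'$. Any other pair names two points on the block through some $u(\bx)$ and $u'(\bx')$. Its value determines both $u(\bx)$ and $u'(\bx')$ up to $O(1)$ choices, and so occurs $O(v^{N-1}v^{N'-1})$ times.

Choose an absolute $j \ge 2$ with $q^{j-1}>\mu^j$, put $\ell:=q^2$, and take $c$ from Theorem~\ref{THM:GK}. Combining $e$ copies of our family gives a spread set $U$, in rank $N=eN_0$, with $1+(r-1)|U| \ge (q_0^{N_0}+1)^e$. So $|U| \ge cq_0^N$ for some absolute $e$. Apply Lemma~\ref{LEM:Exchange} to $U$ and the coordinates, obtaining a base $A'=\gen{Y,S}$. By \eqref{EQN:Rank}, the restriction of the matroid to $U$ is simple. By Theorem~\ref{THM:GK}, it has as a minor either a line with $q^2+2$ points or a rank-$j$ projective geometry of order at least $q$. In both cases there are an independent set $J$, a set $V$ of labels which is simple after contracting $J$, and a basis $R$ of $V$ in that contraction, such that
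\[
|V|>\mu^{|R|}.
\]

Fix a value of $J$ taken by $\Omega(v^{N-|J|})$ tuples, and consider only these tuples. Let $P$ be any base containing $A'$ and this value. By \eqref{EQN:Growth} and \eqref{EQN:Rank}, only $O(v^{N-|J|-1})$ tuples satisfy $u(\bx) \in P$ for some $u \in V$, or $u'(\bx) \in \gen{P,u(\bx)}$ for some distinct $u,u' \in V$. Choose any other tuple $\bx$. The points of $V(\bx)$ lie in $\gen{P,R(\bx)}$, so Lemma~\ref{LEM:Cone}(b) gives $|\gen{P,R(\bx)}| \ge |V||P|$. Repeat this step $t$ times, starting from the flat generated by $A'$ and the value of $J$. From \eqref{EQN:Growth} we get $|V|^t \le \mu^{|S|+N+t|R|}$, which fails for a large absolute $t$.
\end{proof}

Apply Lemma~\ref{LEM:Density} to $\cT=X$ with its single coordinate. We get $r \le q_0$, so $r=q_0$ is a prime power. This proves Theorem~\ref{THM:Lower} when $r$ is not a prime power. From now on, $r$ is a prime power and
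\begin{equation}
\label{EQN:v}
v \equiv 1 \pmod{D!}.
\end{equation}

\begin{lemma}
\label{LEM:Structure}
Let $A$ be a base, let $\cT \subseteq X^N$ be thick with $N \in \{2,3\}$, and put $W(\bx):=\gen{A,\bx}$. After passing to a thick subset, the points of $W(\bx)$ can be labelled bijectively to give a regular family with the following properties.
\begin{itemize}
\item[(a)] Every flat of the matroid labels a flat of the design.
\item[(b)] The loops are constant, and label a flat $\Gamma \supseteq A$.
\item[(c)] The parallel classes all have the same size $a>|\Gamma|$. They form a line with $r+1$ points if $N=2$, and a projective plane of order $r$ if $N=3$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the coordinates are distinct points and that $|W(\bx)|$ is constant. Enumerate each $W(\bx)$, starting with the coordinates. Pass to a thick subset on which collinearity among the labels is constant and the family is regular. If $w$ lies on the block through $u$ and $u'$, then $\{u,u',w\}$ takes only $O(1)$ times as many values as $\{u,u'\}$. So $w \in \cl(\{u,u'\})$ by \eqref{EQN:Rank}, which proves (a). Loops take $O(1)$ values, and we may make them constant. Every other label takes each value $o(v^N)$ times, so the points of $A$ are among the values of the loops. This proves (b).

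By Lemma~\ref{LEM:Cone}(c), each line of the matroid contains at least $r+1$ parallel classes. By Lemma~\ref{LEM:Density}, there are at most $(r^N-1)/(r-1)$ classes in all. So they form a line or a projective plane as stated. The assertions about size follow from parts (c) and (a) of Lemma~\ref{LEM:Cone}.
\end{proof}

We call $\Gamma$ the \emph{kernel}, $a$ the \emph{width}, and the parallel classes the \emph{parts} of $W(\bx)$.

\rk The kernel is the intersection of the flats $W(\bx)$ over any thick subset. Hence the kernel and the width survive further shrinking. Suppose also that $W(\bx) \subseteq W'(\bx)$, where both have the structure in the lemma; here $W$ may depend on only two of three coordinates. After shrinking, each label of $W$ is a fixed label of $W'$, and their ranks agree by \eqref{EQN:Rank}. So the kernel and parts of $W$ are the intersections of $W$ with the kernel and the corresponding parts of $W'$.

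\subsection{The case $r \ge 4$}
\label{SUB:Large}

In this range the growth is slow enough that any four points generate a matroid over $Y$. We need one geometric fact. Its last step is the usual bound for subsquares of orthogonal latin squares.

\begin{lemma}
\label{LEM:Rays}
Consider a simple matroid of rank four in which every line has at least $r+1$ points. Suppose the lines and planes through a point $x$ form a projective plane of order $r$. Then each line through $x$ has either exactly $r+1$ points or at least $r^2+1$ points.
\end{lemma}

\begin{proof}
Call the lines through $x$ \emph{rays}. A line missing $x$ lies in a plane through $x$, and must meet each of the $r+1$ rays of that plane exactly once. In particular, the rays in a plane through $x$ all have the same size. A plane $\Sigma$ missing $x$ has at least $r^2+r+1$ points and meets each ray at most once. So $\Sigma$ meets every ray, and is a projective plane of order $r$.

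Let $\ell$ be a ray and $\Pi$ a plane containing it. Choose a point $z \notin \Sigma \cup \Pi$; any ray outside $\Pi$ has one. Every line through $z$ meets $\Pi$, since it either is a ray or lies in a plane through $x$, which shares a ray with $\Pi$. Projection from $z$ therefore embeds $\Sigma$ in $\Pi$ as a subplane $\Sigma'$ of order $r$. This subplane contains $x$, and each ray of $\Pi$ meets it in one of its lines.

If $\ell$ has more than $r+1$ points, choose $w \in \ell \setminus \Sigma'$. A line through two points of $\Sigma' \setminus \ell$ meets $\ell$ inside $\Sigma'$, and so misses $w$. Thus the lines joining $w$ to the $r^2$ points of $\Sigma' \setminus \ell$ are distinct. They meet any other ray of $\Pi$ in $r^2$ distinct points other than $x$. That ray, and hence $\ell$, has at least $r^2+1$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Lower}, case $r \ge 4$]
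We have $q^4 \le r^5$. For $r \ge 16$ this follows from $q \le 2r$. The other pairs $(r,q)$ are $(4,5)$, $(5,7)$, $(7,8)$, $(8,9)$, $(9,11)$, $(11,13)$ and $(13,16)$. So $\mu<r^{5/4}$.

Let $x \notin Y$. Apply Lemma~\ref{LEM:Structure} over $\gen{Y,x}$ to any thick set of triples, and choose one of the remaining triples $(y_1,y_2,y_3)$. Put $W:=\gen{Y,x,y_1,y_2,y_3}$. Since $|W| \le \mu^4|Y|<r^5|Y|$, every chain of flats from $Y$ to $W$ has length at most four. The kernel, a part and a line of parts give a chain of length four. Hence the kernel is $\gen{Y,x}$. Also $|W| \ge r^4|Y|>\mu^3|Y|$, so $W$ is not generated by $Y$ and three further points.

It follows that $\gen{A,w}$ covers $A$ whenever $A$ is a flat between $Y$ and $W$, and $w \in W \setminus A$. Otherwise, go from $Y$ to $A$, then to $\gen{A,w}$, and then to $W$, adding one generator at a time. This takes at least four steps, and one of them can be subdivided, giving a chain of length five. So the flats between $Y$ and $W$ are the flats of a simple matroid of rank four, whose points are the flats covering $Y$. By Lemma~\ref{LEM:Cone}(c) and Lemma~\ref{LEM:Structure}, it satisfies the hypotheses of Lemma~\ref{LEM:Rays} at the point $\gen{Y,x}$.

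If the line $\gen{Y,x,y_1}$ of this matroid had at least $r^2+1$ points, Lemma~\ref{LEM:Cone}(b) would give
\[
|\gen{Y,x,y_1}| \ge (r^3-r^2+r)|Y|>r^{5/2}|Y|>\mu^2|Y|,
\]
contrary to \eqref{EQN:Growth}. So it has $r+1$ points, and $|\gen{Y,x}|=|\gen{Y,y_1}|$ by Lemma~\ref{LEM:Cone}(c).

Given two points $x,x' \notin Y$, we can apply Lemma~\ref{LEM:Structure} for one and then for the other, and use the same triple for both. Thus, for large $v$, the sets $\gen{Y,x} \setminus Y$ all have the same size $g$. They partition $X \setminus Y$, because each $\gen{Y,x}$ has at most $\mu|Y|$ points and so covers $Y$. Hence $v \equiv |Y| \pmod g$. Since $1<|Y|<g \le D$, this contradicts \eqref{EQN:v}.
\end{proof}

\subsection{The case $r \in \{2,3\}$}
\label{SUB:Small}

Now $q=r+1$, and four points need not generate a matroid over $Y$. We use instead the fact that an integer less than $q$ is at most $r$.

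A \emph{fan} is a pair $(S,\cP)$, where $\gen{Y,S}$ is a base and $\cP \subseteq X^2$ is a thick set on which the flats $\gen{Y,S,y,z}$ have the structure of Lemma~\ref{LEM:Structure}. Its width satisfies $|Y|<a \le \mu^{|S|+2}|Y|$. Choose an absolute $s_0$ with $\mu^{j+2}<\nu^j$ for all $j \ge s_0$. Among the fans with $|S| \le s_0$ which exist along some subsequence, fix one, $(S,\cP)$, that maximizes $a/\nu^{|S|}$. Only finitely many values of this ratio occur. Comparison with a fan having $S=\emptyset$ shows that $|S|<s_0$. Consequently,
\begin{equation}
\label{EQN:Width}
\text{every fan of the form $(S \cup \{x\},\cP')$ has width at most $\nu a$.}
\end{equation}

Let $\Gamma$ be the kernel of $(S,\cP)$. For $(y,z) \in \cP$, put $W:=\gen{Y,S,y,z}$, and let $F$ be the union of $\Gamma$ and the part of $W$ containing $y$. So $F$ is a flat of size $|\Gamma|+a$. By regularity, $F$ takes $O(1)$ values for each $y$. Keeping the most frequent of these, we may assume that $F$ depends only on $y$.

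\begin{lemma}
\label{LEM:Step}
If $x \notin \Gamma$ and $(S \cup \{x\},\cP')$ is a fan with $\cP' \subseteq \cP$, then its kernel $\Gamma_x$ has size $|\Gamma|+a$.
\end{lemma}

\begin{proof}
Let $a_x$, $W_x$ and $F_x$ be defined for this fan as $a$, $W$ and $F$ were for $(S,\cP)$. By the remark after Lemma~\ref{LEM:Structure}, we may assume $F \subseteq F_x$ and $F \cap \Gamma_x=\Gamma$. In particular, $x \in F_x \setminus F$.

{\sc Claim.} Let $w$ be a label of $W_x \setminus F_x$. For all but $o(v^2)$ pairs in $\cP'$, the flat $\gen{F,w}$ covers $F$ and has size $|F|+ra$.

Suppose this fails on a thick set $\cP'' \subseteq \cP'$. Consider the triples
\[
(y,\,z',\,w(y,z)), \qquad (y,z),(y,z') \in \cP''.
\]
There are $\Omega(v^3)$ choices of $(y,z,z')$, by convexity. Since $\{y,w\}$ is a basis, the values of $y$ and $w$ determine $z$ up to $O(1)$ choices. So these triples form a thick set. Apply Lemma~\ref{LEM:Structure} to it over $\gen{Y,S}$, obtaining flats $W'=\gen{Y,S,y,z',w}$ with kernel $\Gamma'$ and width $a'$. Let $F'$ be the union of $\Gamma'$ and the part containing $y$. As $W'$ contains $\gen{Y,S,y,z'}$, we may assume $F \subseteq F'$ and $F \cap \Gamma'=\Gamma$.

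Fix a value of $w$ which occurs in $\Omega(v^2)$ of these triples. After shrinking, the corresponding pairs $(y,z')$ form a fan with $S \cup \{w\}$ in place of $S$. By \eqref{EQN:Rank}, its kernel is the union of $\Gamma'$ and the part of $W'$ containing $w$. Its width is therefore $(r^2+r)a'/(r+1)=ra'$. Now \eqref{EQN:Width} gives $ra' \le \nu a$, and so $a'<ra$.

If $\Gamma'$ had a point outside $\Gamma$, the blocks joining it to $F \setminus \Gamma$ would contain at least $ra$ points of $F' \setminus \Gamma'$, which is impossible. So $\Gamma'=\Gamma$. If $F' \neq F$, then $|\Gamma|+a'>r(|\Gamma|+a)$, which is also impossible. So $F'=F$ and $a'=a$. The line of parts through $y$ and $w$ now gives a flat of size $|F|+ra<r^2|F|$ containing $F$ and $w$. This flat covers $F$, and hence equals $\gen{F,w}$. That contradicts the choice of $\cP''$, and the claim follows.

Choose a pair in $\cP'$ for which the claim holds for all labels $w$ at once. Each flat $\gen{F,w}$ covers $F$, and so meets $F_x$ exactly in $F$. Thus the sets $\gen{F,w} \setminus F$ partition the $ra_x$ points of $W_x \setminus F_x$ into sets of size $ra$. If there are $n$ of them, then $a_x=na$, and $n \le \nu<r+1$ by \eqref{EQN:Width}. Apply Lemma~\ref{LEM:Cone}(c) to these $n$ sets together with $F_x \setminus F$. It gives $n=r$ and $|F_x \setminus F|=ra=a_x$. Therefore $|\Gamma_x|=|F_x|-a_x=|F|=|\Gamma|+a$.
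\end{proof}

The kernel $\Gamma_x$ may depend on $\cP'$, so the sets $\Gamma_x \setminus \Gamma$ need not partition $X \setminus \Gamma$. They do give a partition inside any larger kernel.

\begin{lemma}
\label{LEM:Mod}
If $(S \cup T,\cP')$ is a fan with $\cP' \subseteq \cP$, then its kernel $\Delta$ satisfies $|\Delta| \equiv |\Gamma| \pmod a$.
\end{lemma}

\begin{proof}
We have $\Gamma \subseteq \Delta$. Shrink $\cP'$ so that $(S \cup \{x\},\cP')$ is a fan for each of the $O(1)$ points $x \in \Delta \setminus \Gamma$. Its kernel $\Gamma_x$ is the intersection of the flats $\gen{Y,S,x,y,z}$ over $(y,z) \in \cP'$. So $\Gamma \subset \Gamma_x \subseteq \Delta$, and $x' \in \Gamma_x \setminus \Gamma$ implies $\Gamma_{x'} \subseteq \Gamma_x$. The last inclusion is an equality, by Lemma~\ref{LEM:Step}. Hence the sets $\Gamma_x \setminus \Gamma$, each of size $a$, partition $\Delta \setminus \Gamma$.
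\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Lower}, case $r \in \{2,3\}$]
Choose an absolute $s_1$ with $\mu^{s_0+j+2}<\nu^j$ for all $j \ge s_1$. Consider the fans $(S \cup T,\cP')$ with $\cP' \subseteq \cP$ and $|T| \le s_1$ which exist along some subsequence. Fix one whose kernel $\Delta$ maximizes $|\Delta|/\nu^{|T|}$. By \eqref{EQN:Growth} and comparison with $T=\emptyset$, we have $|T|<s_1$.

Let $x \notin \Delta$. Adding $x$ to $T$ and shrinking $\cP'$ gives another such fan. Its kernel contains $\gen{\Delta,x}$ and, by maximality, has size at most $\nu|\Delta|<r^2|\Delta|$. So this kernel covers $\Delta$ and equals $\gen{\Delta,x}$. By Lemma~\ref{LEM:Mod}, $a$ divides $|\gen{\Delta,x} \setminus \Delta|$. The point $x$ was arbitrary in each design, so for large $v$ these conclusions hold for every $x \notin \Delta$.

The sets $\gen{\Delta,x} \setminus \Delta$ therefore partition $X \setminus \Delta$, and
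\[
v \equiv |\Delta| \equiv |\Gamma| \pmod a.
\]
Since $1<|\Gamma|<a \le D$, this contradicts \eqref{EQN:v}.
\end{proof}

\subsection{Summary}

The table lists the orders for which a growth rate below $q$ has been excluded.

\begin{center}
\begin{tabular}{lll}
\hline
$k-1$ & orders excluded & reference \\
\hline
not a prime power & all large $v$ & Lemma~\ref{LEM:Density} \\
a prime power, at least $4$ & large $v \equiv 1 \pmod{D!}$ & Subsection~\ref{SUB:Large} \\
$2$ or $3$ & large $v \equiv 1 \pmod{D!}$ & Subsection~\ref{SUB:Small} \\
\hline
\end{tabular}
\end{center}

\section{Discussion and Applications}

Theorem~\ref{THM:Main} shows that the growth rate depends on $K$ only through its least element. For example, Steiner triple systems have rate $3$, and allowing every larger block size does not lower it.

Benson and Dukes \cite{BD} used their designs to build latin squares covered by small subsquares. The same gluing argument gives the following.

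\begin{cor}
There is a constant $C$ such that, for all large $n$, some idempotent latin square of order $n$ has the following property. For every $d$, any $d$ rows, columns or symbols lie in a common subsquare of order at most $C3^d$.
\end{cor}

\begin{proof}
Every $n$ is admissible for $K=\{3,4,5\}$. Take a PBD$(n,K)$ from Theorem~\ref{THM:Upper}, and place an idempotent latin square on each block. These squares agree on the diagonal and combine into a latin square of order $n$, in which every flat indexes a subsquare.
\end{proof}

Our results fall short of determining $f(d,K)$ up to a constant factor. The upper bound is $O(q^d)$, but the lower bound loses a factor $q^{o(d)}$. The loss arises because \eqref{EQN:Growth} needs $\mu<q$, while the number of generators used in Lemma~\ref{LEM:Density} grows as $\mu$ approaches $q$. We leave open whether $f(d,K) \ge cq^d$ for some $c=c(K)>0$. Our methods also say nothing new for small $d$. In particular, they do not improve the bounds $63$ and $94$ obtained in \cite{BD} for $d=3$ and $K=\{3,4,5\}$.

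\end{document}
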